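\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\newcommand{\cohog}[2]{\textup{H}^{#1}({#2})}
\newcommand{\hBM}[2]{\textup{H}^{\textup{BM}}_{#1}({#2})}
\newcommand{\oleft}[1]{\overleftarrow{#1}}
\newcommand{\oright}[1]{\overrightarrow{#1}}

\def\bI{\mathbf{I}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frg{\mathfrak{g}}
\def\fri{\mathfrak{i}}
\def\frn{\mathfrak{n}}
\def\frt{\mathfrak{t}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calK{\mathcal{K}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calV{\mathcal{V}}
\def\rs{\textup{rs}}
\def\tilW{\widetilde{W}}
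\def\tilf{\widetilde{f}}
\def\tcA{\widetilde{\calA}}
\def\xcoch{\mathbb{X}_*}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\Flag{\mathcal{F}\ell}
\def\AHit{\calA^{\textup{Hit}}}
\def\Aa{\calA^{\textup{ani}}}
\def\MHit{\mathcal{M}^{\textup{Hit}}}
\def\Mpar{\mathcal{M}^{\textup{par}}}
\def\Mparrs{\mathcal{M}^{\textup{par},\rs}}
\def\Bunpar{\textup{Bun}^{\textup{par}}}
\def\Hecke{\mathcal{H}\textup{ecke}}
\def\fpar{f^{\textup{par}}}
\def\fQl{f^{\textup{par}}_*\Ql}
\def\tfQl{\widetilde{f}_*\Ql}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{pp}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}

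\numberwithin{equation}{section}

\title[The global Springer action via tangent spaces]{The global Springer action:\\ a proof by tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60, 20F55; Secondary 14F20, 14D23}

\begin{document}

\begin{abstract}
Yun proved that the closures of certain graphs in a Hecke correspondence define an action of the extended affine Weyl group on the parabolic Hitchin complex. We give a short proof based on one tangent space computation. It uses neither the dimension theory of affine Springer fibers nor Ng\^o's codimension estimate. As a result, the theorem holds over the whole anisotropic locus whenever the characteristic does not divide the order of the Weyl group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Yun's paper \cite{GSI}. That theorem says that the extended affine Weyl group $\tilW$ acts, by explicit algebraic cycles, on the direct image of the constant sheaf under the parabolic Hitchin fibration.

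\subsection{Earlier constructions: Classical, Local and Global}

\subsubsection{The classical theory}
Over the regular semisimple locus of a reductive Lie algebra, the Steinberg variety is a union of graphs indexed by the Weyl group $W$. The rest of it has smaller dimension, so the closures of these graphs multiply like the elements of $W$ (see \cite{KL80}, \cite{CG}). The dimension statement is equivalent to Lusztig's observation \cite{L81} that the Grothendieck resolution is small. It can be proved by stratifying the Lie algebra and computing dimensions of Springer fibers. It is easier to follow Steinberg \cite{St} and stratify by the relative position of the two Borel subgroups.

\subsubsection{The local theory}
Lusztig \cite{L96} defined an action on the homology of affine Springer fibers by applying the classical theory to the Levi quotients of parahoric subgroups and using the Coxeter presentation. Bouthier, Kazhdan and Varshavsky \cite{BKV} later proved smallness for loop Lie algebras. They use the dimensions of affine Springer fibers, a flatness theorem, and the codimension formula of \cite{GKM}.

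\subsubsection{The global theory}
In \cite{GSI} and its published form \cite{GS}, a Hecke correspondence replaces the Steinberg variety. Yun bounds its dimension by stratifying the base by the invariant $\delta$. This takes three ingredients:
\begin{itemize}
\item the dimension theory of affine Springer fibers \cite{KL88};
\item flatness of the parabolic Hitchin fibration, obtained from the Picard stack action and the product formula;
\item Ng\^o's estimate $\codim\calA_\delta\geq\delta$ from \cite{NgoFL}, which in positive characteristic has to be imposed as a condition on the base.
\end{itemize}
Lusztig's method also carries over to Hitchin stacks, through their parahoric versions (see \cite{GS}, \cite{OY}). It gives an action by generators and relations. By itself it does not show that a general element acts through the closure of its graph, which is what the theorem asserts.

\subsection{New features of the proof}

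We stratify by relative position, as Steinberg does. The difficulty is that for a long element of $\tilW$, the usual degree argument does not kill the obstruction space of the stratum. We do not try to kill it. By Serre duality, its dual consists of sections $\psi$ that commute with the Higgs field. Such a $\psi$ defines an infinitesimal Hecke modification, hence a tangent vector to the stratum. A short local lemma shows that at a generic point this vector is tangent to the \emph{reduced} stratum only if $\psi=0$. So the obstructions contribute nothing to the dimension.

This computation replaces all three ingredients above. Its easiest case proves that the parabolic Hitchin stack is smooth. The only fact about the Hitchin fibration that we quote is that it is a proper Deligne--Mumford stack over the anisotropic locus, which \cite{GSI} already uses to formulate the theorem. We use no classical Springer theory, perverse sheaves or parahoric Hitchin stacks.

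Several parts of the argument are not new. The Hecke correspondence, and the deduction of the theorem from a dimension bound, are Yun's. The deformation complex and its Serre dual are used to prove smoothness in \cite{BR}, \cite{NgoFL} and \cite[Prop. 3.4.1]{GSI}. The description of the regular semisimple locus in Sec. \ref{ss:rs} is standard (compare \cite{BKV}). In characteristic zero, tangent vectors at generic points were used to bound $\delta$-strata by Diaz and Harris \cite{DH} and by Ng\^o \cite{NgoDe}. A deformation-theoretic approach to Ng\^o's estimate is also suggested in \cite[Sec. 8.4]{Wang}. Our contribution is the cancellation described above, that is, Lem. \ref{l:local} and Prop. \ref{p:dim}(2).

\subsection{Main Results}

Let $X$ be a smooth connected projective curve of genus $g_X$ over an algebraically closed field $k$, and let $D$ be a divisor with $\deg D\geq2g_X$. Let $G$ be a connected reductive group such that $\textup{char}(k)$ does not divide $|W|$. Let $\calA$ be any open subset of the anisotropic locus $\Aa$ of the Hitchin base, and let
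\begin{equation*}
\fpar:\Mpar\to\calA\times X
\end{equation*}
be the parabolic Hitchin fibration. Over the regular semisimple locus, $\tilW$ acts on $\Mpar$ from the right by Hecke modifications. Let $\calH_w$ be the closure of the graph of $w\in\tilW$ in the Hecke correspondence. Its fundamental class defines an endomorphism $[\calH_w]_\#$ of $\fQl$ in the derived category.

\begin{thm}[See Th. \ref{th:action}]
The endomorphisms $[\calH_w]_\#$ form a left action of $\tilW$ on $\fQl$.
\end{thm}

This is \cite[Th. 4.4.3]{GSI} without the condition placed on $\calA$ in \cite[Rem. 3.5.6]{GSI}. We make no claim about whether that condition always holds. The same proof gives the variant \cite[Prop. 4.4.6]{GSI} for the morphism $\tilf:\Mpar\to\tcA$ to the universal cameral cover.

\begin{pp}[See Prop. \ref{p:enhanced}]
The classes $[\calH_w]$ make $\tfQl$ equivariant for the action of $\tilW$ on $\tcA$ through $W$.
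\end{pp}

Sec. \ref{s:not} fixes notation and lists the standard facts we use. Sec. \ref{s:Mpar} proves the dimension estimate, and Sec. \ref{s:Waff} deduces the two results above. App. \ref{s:corr} contains what we need about cohomological correspondences.

\section{Notations and conventions}\label{s:not}

\subsection{General notations}
We keep $k,X,D,G$ as above. As in \cite{GSI}, we take $D$ to be twice a divisor, although our argument does not use this. The anisotropic locus is empty unless $G$ is semisimple, so we assume that $G$ is semisimple, of rank $r$. Put
\begin{equation*}
n=\dim G\cdot\deg D-r,\qquad d=n+r+1.
\end{equation*}
The prime $\ell$ is invertible in $k$, and functors on $\Ql$-sheaves are derived.

\subsection{Notations concerning the group $G$}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Lie algebras $\frt\subset\frb=\frt\oplus\frn\subset\frg$. Let $\frc=\Spec k[\frg]^G=\Spec k[\frt]^W$. Let $\frt_D$ and $\frc_D$ be the bundles over $X$ obtained by twisting $\frt$ and $\frc$ by $\calO_X(D)$. The superscript ``rs'' denotes the preimage of the regular semisimple locus of $\frc$ or $\frc_D$. Our assumption on the characteristic has the following standard consequences (see \cite{Jan}, \cite{Let}).
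\begin{enumerate}
\item[(L1)] There is a nondegenerate $G$-invariant symmetric bilinear form on $\frg$. The roots, viewed as linear forms on $\frt$, are nonzero and span $\frt^*$.
\item[(L2)] The conjugation map $G/T\times\frt^{\rs}\to\frg^{\rs}$ is a $W$-torsor. It restricts to an isomorphism $B/T\times\frt^{\rs}\cong\frb^{\rs}$.
\end{enumerate}

\subsection{Notations concerning the loop group}
For a $k$-algebra $R$, let $\bI(R)\subset G(R[[t]])$ be the preimage of $B(R)$ under reduction modulo $t$. Let $\fri(R)$ and $\fri^+(R)$ be the preimages of $\frb(R)$ and $\frn(R)$ in $\frg(R[[t]])$.

For $w=(\lambda,\bar w)\in\tilW=\xcoch(T)\rtimes W$, let $\dot w$ be the product of $t^\lambda$ and a representative of $\bar w$ in $N_G(T)(k)$. We use the Bruhat decomposition of the affine flag variety $\Flag=G((t))/\bI$ in the following form (see \cite{PR}).
\begin{enumerate}
\item[(L3)] The orbits $\Flag_w=\bI\dot w\bI/\bI$ stratify $\Flag$, and each orbit map $\bI\to\Flag_w$ has a section. There are finitely many orbits of dimension at most $N$, and their union $\Flag_{\leq N}$ is closed and projective. If $g\bI\in\Flag_{\leq N}$ and $g'\bI\in\Flag_{\leq N'}$, then $gg'\bI\in\Flag_{\leq N+N'}$.
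\end{enumerate}

\section{The parabolic Hitchin fibration and the Hecke correspondence}\label{s:Mpar}

In this section we recall the definitions from \cite{GSI} and then prove the dimension estimate.

\subsection{The parabolic Hitchin moduli stack}
A \emph{Hitchin pair} $(\calE,\varphi)$ is a $G$-torsor $\calE$ on $X$ with a section $\varphi$ of $\Ad(\calE)(D)$. Invariant polynomials define a morphism from the stack $\MHit$ of Hitchin pairs to the space $\AHit$ of sections of $\frc_D$. We need only the following properties of Ng\^o's open subset $\Aa\subset\AHit$.
\begin{enumerate}
\item[(A1)] Each geometric point of $\Aa$ is a section that generically lies in $\frc_D^{\rs}$.
\item[(A2)] The stack $\MHit|_{\Aa}$ is Deligne--Mumford and proper over $\Aa$.
\end{enumerate}
The first is part of the definition, and the second is proved in \cite[Ch. 6]{NgoFL}. From now on everything is restricted to a fixed open subset $\calA\subset\Aa$.

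\begin{defn}
The stack $\Mpar$ classifies $m=(x,\calE,\varphi,\calE^B_x)$, where $x\in X$, $(\calE,\varphi)$ is a Hitchin pair, and $\calE^B_x$ is a $B$-reduction of $\calE$ at $x$ such that $\varphi(x)$ lies in $\Ad(\calE^B_x)\otimes\calO_X(D)|_x$. The morphism $\fpar:\Mpar\to\calA\times X$ records the invariants of $\varphi$ and the point $x$.
\end{defn}

The stack $\Mpar$ is closed in a $G/B$-bundle over $\MHit\times X$. By (A2), it is Deligne--Mumford and $\fpar$ is proper.

\subsubsection{Frames}
Let $m\in\Mpar(R)$. Locally on $\Spec R$, we identify the completion of $X_R$ along $x$ with $\Spec R[[t]]$ and trivialize $\calO_X(D)$ on it. A \emph{frame} of $m$ is a section $e$ of $\calE$ over $\Spec R[[t]]$ whose value at $t=0$ lies in $\calE^B_x$. Frames exist \'etale locally on $\Spec R$, and they form an $\bI$-torsor.

A frame $e$ turns $\varphi$ into an element $\gamma_e\in\fri(R)$, and $\gamma_{eg}=\Ad(g^{-1})\gamma_e$. The image of $\gamma_e$ in $\fri/\fri^+=\frt$ does not depend on $e$. It defines a morphism
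\begin{equation*}
\tau:\Mpar\to\frt_D,\qquad\text{with }\tau^{-1}(\frt_D^{\rs})=\Mparrs.
\end{equation*}
The variety $\frt_D$ is smooth of dimension $r+1$.

\subsection{The Hecke correspondence}\label{ss:Hecke}

\begin{defn}
The functor $\Hecke$ classifies two points $m_1,m_2$ of $\Mpar$ with the same $x$, together with an isomorphism of their Hitchin pairs away from $x$. We write $\oleft{h}$ and $\oright{h}$ for the projections to $m_1$ and $m_2$.
\end{defn}

We have $\fpar\circ\oleft{h}=\fpar\circ\oright{h}$. Composition of isomorphisms gives a morphism
\begin{equation*}
\mu:\Hecke\times_{\Mpar}\Hecke\to\Hecke.
\end{equation*}

Fix $m_1$ and a frame $e$ of it. Any frame of $m_2$ has the form $eg$ with $g\in G(R((t)))$. By Beauville--Laszlo gluing \cite{BL}, this identifies the fiber of $\oleft{h}$ over $m_1$ with the closed sub-ind-scheme
\begin{equation}\label{eq:fiber}
\{g\bI\in\Flag_R\mid\Ad(g^{-1})\gamma_e\in\fri\}.
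\end{equation}
The conditions $g\bI\in\Flag_w$ and $g\bI\in\Flag_{\leq N}$ do not depend on $e$. They do not depend on $t$ either, since a change of $t$ multiplies $\dot w$ by an element of $T(R[[t]])$. They define a locally closed substack $\Hecke_w$ and a closed substack $\Hecke_{\leq N}$. Both are Deligne--Mumford of finite type, and $\oleft{h}$ is representable and proper on $\Hecke_{\leq N}$. Note that $\Hecke_1=\Mpar$.

\subsection{A local lemma}\label{ss:local}
Fix $w\in\tilW$ and a separably closed field $K\supset k$. Put $F=K((t))$, and consider the following lattices in $\frg(F)$:
\begin{align*}
\fri_1&=\fri(K),&\fri_2&=\Ad(\dot w)\fri_1,&\fra&=\fri_1\cap\fri_2,\\
\fri^+_1&=\fri^+(K),&\fri^+_2&=\Ad(\dot w)\fri^+_1,&\fra^+&=\fri^+_1\cap\fri^+_2.
\end{align*}
We have $[\fri_j,\fri_j]\subset\fri_j^+$. For both values of $j$, an element of $\fri_j$ lies in $\fri_j^+$ exactly when its $\frt$-component has zero constant term. Hence $\fra=\frt(K)\oplus\fra^+$.

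We call $\psi\in\frg(F)$ \emph{integral} if the characteristic polynomial of $\ad\psi$ has coefficients in $K[[t]]$. A derivation $\partial\in\Der_k(K)$ acts on $F$ and on $\frg(F)$ coefficient by coefficient. It preserves $\fri_1$ and $\fri_2$, because they are defined over $k$.

\begin{lemma}\label{l:local}
Let $\gamma\in\frg(F)$ be regular semisimple and let $\partial\in\Der_k(K)$. Suppose that $u_1\in\fri_1$ and $u_2\in\fri_2$ satisfy $\partial\gamma=[\gamma,u_1]=[\gamma,u_2]$. Then $u_1-u_2$ is integral.
\end{lemma}
\begin{proof}
By (L2) and Hilbert's Theorem 90, there is an extension $F'/F$ of degree dividing $|W|$ such that $\gamma=\Ad(g)\gamma_0$ with $g\in G(F')$ and $\gamma_0\in\frt^{\rs}(F')$. This degree is invertible in $K$, and $K$ is separably closed, so $F'=K((s))$ for a root $s$ of $t$. Extend $\partial$ to $F'$ coefficientwise, so that $\partial s=0$.

The operator $\partial+\ad u_j$ kills $\gamma$ and preserves the $K[[s]]$-lattice spanned by $\fri_j$. Its conjugate by $\Ad(g^{-1})$ is
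\begin{equation*}
\nabla_j=\partial+\ad u'_j,\qquad u'_j=\Ad(g^{-1})u_j+g^{-1}\partial g.
\end{equation*}
So $\nabla_j$ kills $\gamma_0$ and preserves a $K[[s]]$-lattice $\Lambda_j$ in $\frg(F')$. The first property says that $[\gamma_0,u'_j]=\partial\gamma_0\in\frt(F')$. Since $\gamma_0$ is regular, this forces $u'_j\in\frt(F')$.

Let $E_\alpha\in\frg$ be a root vector. The intersection $\Lambda_j\cap F'E_\alpha$ is generated by some $s^iE_\alpha$, and $\nabla_j$ multiplies this generator by $\alpha(u'_j)$. Hence $\alpha(u'_j)\in K[[s]]$. The nonzero eigenvalues of $\ad(u_1-u_2)$ are among the elements $\alpha(u'_1)-\alpha(u'_2)$, so they are integral over $K[[t]]$.
\end{proof}

\subsection{The dimension estimate}

\begin{prop}\label{p:dim}
Let $Z$ be the fiber of $\tau\circ\oleft{h}:\Hecke_w\to\frt_D$ over a $k$-point.
\begin{enumerate}
\item If $w=1$, the tangent space of $Z$ at each $k$-point has dimension $n$.
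\item For every $w\in\tilW$, we have $\dim Z\leq n$.
\end{enumerate}
\end{prop}
\begin{proof}
The point $x\in X(k)$ is constant on $Z$. Choose the coordinate $t$ and the trivialization of $\calO_X(D)$ at $x$ over $k$.

Let $K\supset k$ be separably closed and let $z=(m_1,m_2)\in Z(K)$. Write $(\calE,\varphi)$ for the common Hitchin pair on the affine curve $X^\circ=X_K-\{x\}$. Call a frame $e$ of $m_1$ \emph{adapted} if $e\dot w$ is a frame of $m_2$. By (L3), adapted frames exist for points of $Z$ over $K$ or over the dual numbers $K[\epsilon]$. They are unique up to $\bI\cap\dot w\bI\dot w^{-1}$.

Fix an adapted frame $e$ for $z$ and use the notation of Sec. \ref{ss:local}. Then $\gamma=\gamma_e$ lies in $\fra$, and it is regular semisimple over $F$ by (A1). For a lattice $\Lambda\subset\frg(F)$, let $\calV_\Lambda$ be the vector bundle on $X_K$ that equals $\Ad(\calE)$ on $X^\circ$ and has completion $\Lambda$ at $x$, in the frame $e$.

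\medskip
\emph{Step 1: the tangent space.} Consider a lift of $z$ to $Z(K[\epsilon])$. The deformation of $\calE$ is trivial on $X^\circ$, because $X^\circ$ is affine. Choose a trivialization of it, and an adapted frame lifting $e$. The Higgs field and the frame then take the form $\varphi+\epsilon\eta$ and $e(1+\epsilon\xi)$, with
\begin{equation*}
\xi\in\frg(F),\qquad\eta\in\cohog{0}{X^\circ,\Ad(\calE)(D)}.
\end{equation*}
In the new frame the Higgs field is $\gamma+\epsilon(\eta+[\gamma,\xi])$. It must be compatible with both parabolic structures and have the given image in $\frt$. So, by gluing, a pair $(\xi,\eta)$ comes from a lift if and only if
\begin{equation}\label{eq:cocycle}
\eta+[\gamma,\xi]\in\fra^+.
\end{equation}
Changing the two choices adds $(b+u,-[\varphi,b])$ to $(\xi,\eta)$, where $b\in\cohog{0}{X^\circ,\Ad(\calE)}$ and $u\in\fra$. Hence there is a well-defined map
\begin{equation*}
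\rho:T_zZ\to\fra^+/[\gamma,\fra],\qquad(\xi,\eta)\mapsto\eta+[\gamma,\xi],
\end{equation*}
which records the variation of $\gamma$ in any adapted frame.

This description of $T_zZ$ is the \v{C}ech description, for the cover by $X^\circ$ and the formal disk, of $\cohog{1}{X_K,\calK}$, where
\begin{equation*}
\calK=\big[\calV_{\fra}\xrightarrow{\ad\varphi}\calV_{\fra^+}(D)\big]
\end{equation*}
is placed in degrees $0$ and $1$. The group $\cohog{0}{X_K,\calK}$ consists of the infinitesimal automorphisms of $z$, so it vanishes because $Z$ is Deligne--Mumford. Since $\dim\fra/\fra^+=r$, Riemann--Roch gives $\chi(\calK)=-n$. Thus $\dim T_zZ=n+\dim\cohog{2}{X_K,\calK}$.

\medskip
\emph{Step 2: Serre duality.} Under the form in (L1), the dual lattice of $\fri^+_j$ is $t^{-1}\fri_j$. So the dual lattice of $\fra^+$ is $t^{-1}(\fri_1+\fri_2)$. Put $\calN=\omega_X(x-D)$, and trivialize it on the formal disk using $dt/t$. The group $\cohog{2}{X_K,\calK}$ is the cokernel of $\cohog{1}{\calV_\fra}\to\cohog{1}{\calV_{\fra^+}(D)}$. By Serre duality, it is dual to
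\begin{equation*}
\Psi=\{\psi\in\cohog{0}{X_K,\calV_{\fri_1+\fri_2}\otimes\calN}\mid[\varphi,\psi]=0\}.
\end{equation*}
Therefore
\begin{equation}\label{eq:tangent}
\dim T_zZ=n+\dim\Psi.
\end{equation}

Expansion at $x$ embeds $\Psi$ in $\fri_1+\fri_2$. We claim that
\begin{equation}\label{eq:vanish}
\text{an integral element $\psi\in\Psi$ is zero.}
\end{equation}
Indeed, for $i\geq1$ the $i$-th coefficient of the characteristic polynomial of $\ad\psi$ is then a global section of $\calN^{\otimes i}$. It vanishes because $\deg\calN=2g_X-1-\deg D<0$. So $\ad\psi$ is nilpotent. But $\psi$ lies in the Cartan subalgebra centralizing $\gamma$, so $\psi=0$ by (L1).

If $w=1$, every element of $\fri_1+\fri_2=\fri_1$ is integral. Hence $\Psi=0$, which proves (1).

\medskip
\emph{Step 3: cancellation.} Let $Y$ be an irreducible component of an affine \'etale chart of $Z$, with its reduced structure. Take $K$ to be a separable closure of $k(Y)$, and $z$ the resulting point of $Z(K)$. We define two $K$-linear maps
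\begin{equation*}
\Der_k(K)\xrightarrow{\ \kappa\ }T_zZ\xleftarrow{\ \iota\ }\Psi.
\end{equation*}

The space $\Der_k(K)=\Der_k(\calO(Y),K)$ is the tangent space of $Y$ at $z$. It has dimension $\dim Y$, because $k$ is perfect. Let $\kappa$ be the differential of $Y\to Z$. It is injective, because $Y\to Z$ is unramified. Concretely, $\kappa(\partial)$ is the pull-back of $z$ along the homomorphism $K\to K[\epsilon]$, $c\mapsto c+\epsilon\,\partial c$. The pull-back of $e$ is an adapted frame, in which the Higgs field is $\gamma+\epsilon\,\partial\gamma$. Hence $\rho(\kappa(\partial))$ is the class of $\partial\gamma$.

Given $\psi\in\Psi$, write $\psi=\psi_1-\psi_2$ with $\psi_j\in\fri_j$. Then
\begin{equation*}
[\gamma,\psi_1]=[\gamma,\psi_2]\in\fri_1^+\cap\fri_2^+=\fra^+,
\end{equation*}
so the pair $(\psi_1,0)$ satisfies \eqref{eq:cocycle}. Let $\iota(\psi)$ be its class. It is well defined, because $\psi_1$ is unique modulo $\fra$.

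Suppose that $\kappa(\partial)=\iota(\psi)$. Applying $\rho$, we find $u\in\fra$ with
\begin{equation*}
\partial\gamma=[\gamma,\psi_1+u]=[\gamma,\psi_2+u].
\end{equation*}
By Lem. \ref{l:local} with $u_j=\psi_j+u$, the element $\psi$ is integral. So $\psi=0$ by \eqref{eq:vanish}, and then $\partial=0$. Thus $\Der_k(K)\oplus\Psi$ injects into $T_zZ$. By \eqref{eq:tangent},
\begin{equation*}
\dim Y+\dim\Psi\leq n+\dim\Psi,
\end{equation*}
which proves (2).
\end{proof}

\begin{cor}\label{c:small}
\begin{enumerate}
\item[]
\item For every $N$, we have $\dim(\Hecke_{\leq N}-\Hecke_{\leq N}^{\rs})<d$.
\item The stack $\Mpar$ is smooth of pure dimension $d$, and $\Mparrs$ is dense in it.
\end{enumerate}
\end{cor}
\begin{proof}
(1) This locus is covered by finitely many strata $\Hecke_w$, and it lies over $\frt_D-\frt_D^{\rs}$, which has dimension at most $r$. By Prop. \ref{p:dim}(2), its dimension is at most $n+r=d-1$.

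(2) By Prop. \ref{p:dim}(1), the tangent spaces of $\Mpar$ have dimension at most $n+\dim\frt_D=d$. For smoothness it is enough to show that $\Mpar$ has dimension at least $d$ at each $k$-point.

Let $\Bunpar_G$ be the stack of triples $(x,\calE,\calE^B_x)$, and let $\calV\subset\Ad(\calE)$ be the sheaf of sections whose value at $x$ lies in $\Ad(\calE^B_x)$. Then $\Bunpar_G$ is smooth of dimension $1-\chi(\calV)$, and the compatible Higgs fields are the sections of $\calV(D)$. Locally on $\Bunpar_G$, the cohomology of $\calV(D)$ is computed by a map of vector bundles $V^0\to V^1$, compatibly with base change. So $\Mpar$ is locally cut out by $\rk V^1$ equations in the total space of $V^0$. Its dimension at each point is therefore at least $1-\chi(\calV)+\chi(\calV(D))=d$.

The density of $\Mparrs$ now follows from (1), since $\Mpar=\Hecke_1$.
\end{proof}

\section{Construction of the affine Weyl group action}\label{s:Waff}

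We first construct the action over the regular semisimple locus, and then extend it using Cor. \ref{c:small}.

\subsection{The Hecke correspondence over the regular semisimple locus}\label{ss:rs}
Call a frame $e$ \emph{diagonal} if $\gamma_e\in\frt(R[[t]])$.

\begin{lemma}\label{l:diag}
A point of $\Mparrs(R)$ has diagonal frames \'etale locally on $\Spec R$. Any two of them differ by an element of $T(R[[t]])$.
\end{lemma}
\begin{proof}
Let $e$ be a frame. By (L2), the reduction of $\gamma_e$ modulo $t$ has a unique preimage in $(B/T\times\frt^{\rs})(R)$. Since the conjugation map is finite \'etale, this lifts uniquely to a preimage $(\bar g,\gamma_0)$ of $\gamma_e$ in $(G/T\times\frt^{\rs})(R[[t]])$. The diagonal frames are exactly the $eg$ with $g\in G(R[[t]])$ a lift of $\bar g$. Such lifts exist, because $B\to B/T$ has a section and $G\to G/T$ is smooth and affine.
\end{proof}

\begin{cons}
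Let $w\in\tilW$, and let $m\in\Mparrs(R)$ have a diagonal frame $e$. Since $\Ad(\dot w^{-1})\gamma_e\in\frt(R[[t]])$, the point $\dot w\bI$ lies in \eqref{eq:fiber}. It defines a point $\sigma_w(m)=(m,m\cdot w)$ of $\Hecke_w$. The group $T(R[[t]])$ fixes $\dot w\bI$, so $\sigma_w(m)$ is independent of $e$ and $t$. By descent we obtain a section
\begin{equation*}
\sigma_w:\Mparrs\to\Hecke^{\rs}
\end{equation*}
of $\oleft{h}$. It is a closed embedding, since $\oleft{h}$ is representable and separated on each $\Hecke_{\leq N}$. By construction, $e\dot w$ is a diagonal frame of $m\cdot w$. Hence for $v,w\in\tilW$ we have
\begin{equation}\label{eq:group}
\mu\big(\sigma_v(m),\sigma_w(m\cdot v)\big)=\sigma_{vw}(m).
\end{equation}
Thus $m\mapsto m\cdot w$ is a right action of $\tilW$ on $\Mparrs$ over $\calA\times X$, and $\sigma_w$ is the graph of $w$.
\end{cons}

\begin{defn}
The correspondence $\calH_w$ is the closure of $\sigma_w(\Mparrs)$ in $\Hecke$, with its reduced structure.
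\end{defn}

\begin{remark}
These are the correspondences of \cite[Def. 4.3.9]{GSI}. At a geometric point of $\Hecke^{\rs}$, diagonal frames of $m_1$ and $m_2$ differ by an element of $N_G(T)((t))$, by (L2). So the reduced structure of $\Hecke^{\rs}$ is the disjoint union of our graphs, as it is of the graphs in {\em loc.cit.} In both constructions, $W$ permutes the Borel reductions and $\lambda\in\xcoch(T)$ modifies the torsor by $t^\lambda$ in the centralizer of $\varphi$. The opposite sign convention for $\lambda$ changes the labels by an automorphism of $\tilW$, which does not affect the statements below.
\end{remark}

\subsection{The action on the parabolic Hitchin complex}
The stack $\calH_w$ has pure dimension $d$ and is closed in some $\Hecke_{\leq N}$. Since $\Mpar$ is smooth of dimension $d$, App. \ref{s:corr} attaches to the fundamental class $[\calH_w]$ an endomorphism $[\calH_w]_\#$ of $\fQl$.

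\begin{theorem}\label{th:action}
The endomorphism $[\calH_1]_\#$ is the identity, and
\begin{equation*}
[\calH_v]_\#\circ[\calH_w]_\#=[\calH_{vw}]_\#\qquad\text{for all }v,w\in\tilW.
\end{equation*}
\end{theorem}
\begin{proof}
Since $\Mparrs$ is dense, $\calH_1=\Mpar$ is the identity correspondence.

By (L3), $\mu$ maps the reduced stack of $\calH_v\times_{\Mpar}\calH_w$ into some $\Hecke_{\leq N}$. This map is proper, because both sides are proper over $\Mpar$ through the first projection. Let $C$ be its image. By \eqref{eq:group}, $C^{\rs}$ is the graph $\sigma_{vw}(\Mparrs)$. In particular $C$ contains $\calH_{vw}$. We claim that
\begin{equation}\label{eq:classes}
\mu_*([\calH_v]\circ[\calH_w])=[\calH_{vw}]\quad\text{in }\Corr(C)=\hBM{2d}{C}(-d).
\end{equation}
Over the regular semisimple locus all these correspondences are graphs, so both sides restrict to the fundamental class of $C^{\rs}$. In the exact sequence
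\begin{equation*}
\hBM{2d}{C-C^{\rs}}\to\hBM{2d}{C}\to\hBM{2d}{C^{\rs}},
\end{equation*}
the first group vanishes by Cor. \ref{c:small}(1). This proves \eqref{eq:classes}. The theorem follows by Lem. \ref{l:corr}.
\end{proof}

\subsubsection{The enhanced action}
Let $\tcA=(\calA\times X)\times_{\frc_D}\frt_D$ and $\tilf=(\fpar,\tau):\Mpar\to\tcA$. Let $R_w$ be the automorphism of $\tcA$ given by $\bar w^{-1}$ on $\frt_D$. The equality $R_w\circ\tilf\circ\oleft{h}=\tilf\circ\oright{h}$ holds on the graph of $w$, hence on its reduced closure $\calH_w$. So $[\calH_w]$ also defines a map
\begin{equation*}
\theta_w:\tfQl\to R_{w,*}\tfQl.
\end{equation*}

\begin{prop}\label{p:enhanced}
The map $\theta_1$ is the identity, and $\theta_{vw}=R_{w,*}(\theta_v)\circ\theta_w$. Thus the maps $\theta_w$ form a $\tilW$-equivariant structure on $\tfQl$.
\end{prop}
\begin{proof}
The first assertion holds because $\calH_1=\Mpar$. The equality $R_{vw}\circ\tilf\circ\oleft{h}=\tilf\circ\oright{h}$ holds on $\calH_v\times_{\Mpar}\calH_w$, hence on its reduced image $C$. Now apply Lem. \ref{l:corr} to \eqref{eq:classes}, with $(f_1,f_2,f_3)=(R_{vw}\circ\tilf,\,R_w\circ\tilf,\,\tilf)$.
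\end{proof}

\appendix

\section{Generalities on cohomological correspondences}\label{s:corr}

We recall the part of the formalism of \cite{SGA5} that is used above, in the case of constant coefficients.

\subsection{Cohomological correspondences}
Let $M$ be a smooth Deligne--Mumford stack of pure dimension $d$, with proper morphisms $f_1,f_2,f_3$ to a $k$-scheme $S$ of finite type. A \emph{correspondence for $(f_1,f_2)$} is a stack $C$ with morphisms $\oleft{c},\oright{c}:C\to M$ such that $\oleft{c}$ is representable and proper and $f_1\circ\oleft{c}=f_2\circ\oright{c}$. Put
\begin{equation*}
\Corr(C)=\Hom(\oleft{c}_*\Ql,\Ql)=\cohog{0}{C,\oleft{c}^!\Ql}=\hBM{2d}{C}(-d).
\end{equation*}
The second equality is adjunction, and the third uses the smoothness of $M$. This group does not change if $C$ is replaced by its reduced stack. A class $\zeta\in\Corr(C)$ induces the map
\begin{equation*}
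\zeta_\#:f_{2,*}\Ql\xrightarrow{\oright{c}^*}f_{2,*}\oright{c}_*\Ql=f_{1,*}\oleft{c}_*\Ql\xrightarrow{\zeta}f_{1,*}\Ql.
\end{equation*}

\subsection{Push-forward and composition}
Let $\pi:C\to C_1$ be a morphism of correspondences. We define $\pi_*\zeta\in\Corr(C_1)$ as the composite of $\pi^*:\oleft{c_1}_*\Ql\to\oleft{c}_*\Ql$ with $\zeta$. This is the usual proper push-forward in Borel--Moore homology.

Let $C'$ be a correspondence for $(f_2,f_3)$, and let $\zeta'\in\Corr(C')$. Form $C\times_MC'$ using $\oright{c}$ and $\oleft{c'}$, with projections $p$ to $C$ and $q$ to $C'$. By proper base change, the pull-back of $\zeta'$ along $\oright{c}$ is a map $\zeta'':p_*\Ql\to\Ql$ on $C$. We define $\zeta\circ\zeta'\in\Corr(C\times_MC')$ as $\oleft{c}_*(\zeta'')$ followed by $\zeta$.

Both operations commute with restriction to open subsets of $S$. If $C$ is a graph, meaning that $\oleft{c}$ is an isomorphism, its fundamental class is the identity map of $\Ql$. So the composite of the fundamental classes of two graphs is the fundamental class of the composite graph.

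\begin{lemma}\label{l:corr}
We have $(\pi_*\zeta)_\#=\zeta_\#$ and $(\zeta\circ\zeta')_\#=\zeta_\#\circ\zeta'_\#$.
\end{lemma}
\begin{proof}
The first identity holds because $\pi^*\oright{c_1}^*=\oright{c}^*$. For the second, push all maps forward to $S$. The naturality of the adjunction map for $\oright{c}$, applied to $\zeta'$, gives $\oright{c}^*\,\zeta'=\zeta''\,q^*$. Therefore
\begin{equation*}
\zeta_\#\circ\zeta'_\#=\zeta\,\oright{c}^*\,\zeta'\,\oright{c'}^*=\zeta\,\zeta''\,q^*\,\oright{c'}^*=(\zeta\circ\zeta')_\#.\qedhere
\end{equation*}
\end{proof}

\end{document}
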